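\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbf{T}^2}
\newcommand{\dS}{\mathbf{dS}^2}
\newcommand{\RP}{\mathbb{R}\mathbf{P}^1}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\oo}{\mathsf{o}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of timelike length rigidity]{A short proof of the rigidity of the timelike marked length spectrum of singular de-Sitter tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
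\subjclass[2020]{53C50, 57M50, 53C24, 53C22}
\keywords{Lorentzian surfaces, singular de-Sitter tori, closed geodesics, holonomy}

\begin{document}

\begin{abstract}
By a theorem of Mion-Mouton, a class A de-Sitter torus with one singularity and given area is determined up to isotopy by the lengths of two timelike homotopy classes of intersection number one. We give a short proof. The trace of a commutator yields an explicit formula for the angle between the two geodesics, and the torus is then recovered by filling in lightlike segments.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{singular de-Sitter torus} is a torus with a time-oriented Lorentzian metric of curvature $1$ and finitely many conical points. Mion-Mouton began the global study of these surfaces in \cite{MM24}, with the local model of singularity of \cite{BBS11}. The main result of his paper \cite{MM26} is that, for one singularity and a fixed area, \emph{two timelike lengths determine the structure}. In this paper, we prove this result by reconstructing the torus directly from its area and the two lengths.

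\subsection{Lengths of timelike homotopy classes}
Let $g$ be a de-Sitter structure with one singularity on $\Tor=\R^2/\Z^2$. Each of its two lightlike foliations has an asymptotic direction, which is a line in $\mathrm H_1(\Tor,\R)$. The structure is \emph{class A} if these lines are distinct. They then cut out four open quadrants, among which are the future cone and its opposite, the past cone. The classes of $\pi_1(\Tor)=\Z^2$ lying in these cones are called \emph{future} and \emph{past timelike}.

By \cite{MM24}, a timelike class $a$ contains a closed timelike geodesic which is a longest causal curve of the class (Theorem \ref{thm-existence}). We write $\mathcal L^g(a)$ for its length. The function $\mathcal L^g$ is the \emph{timelike marked length spectrum} of \cite{MM26}.

\subsection{Rigidity and an angle formula}
The result to be proved is the following.

\begin{theoremintro}[{\cite[Theorem B]{MM26}}]\label{thmA}
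Let $g_1,g_2$ be class A de-Sitter structures on $\Tor$ with the same area, each with one singularity. Let $a,b$ be classes of intersection number one which are future timelike for both structures. If $\mathcal L^{g_1}(a)=\mathcal L^{g_2}(a)$ and $\mathcal L^{g_1}(b)=\mathcal L^{g_2}(b)$, then $g_1$ and $g_2$ are isotopic.
\end{theoremintro}

Since $\mathcal L^g(-a)=\mathcal L^g(a)$, the word ``future'' only requires that each class have the same time-orientation for $g_1$ as for $g_2$. This convention is tacit in \cite{MM26}. Remark \ref{rem-time} shows that it is necessary, and settles the other choices of time-orientations.

We deduce Theorem \ref{thmA} from a more explicit statement, in which neither the class A condition nor maximality appears.

\begin{theoremintro}\label{thmB}
Let $T$ be a de-Sitter torus of area $\theta$ with one singularity. Let $\gamma,\eta$ be future-directed simple closed timelike geodesics of $T$, of lengths $l,k$ and algebraic intersection number $+1$. Then $\gamma$ and $\eta$ meet exactly once, at the angle $\varphi>0$ given by
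\begin{equation}\label{eq-angle}
 \sinh\frac l2\,\sinh\frac k2\,\sinh\varphi=\sinh\frac\theta4 .
\end{equation}
Moreover, $(\theta,l,k)$ determines the triple $(T,\gamma,\eta)$ up to isometry.
\end{theoremintro}

\subsection{Methods and earlier work}
The only earlier proof of Theorem \ref{thmA} known to us is that of \cite{MM26}. It starts from a uniqueness statement for closed geodesics, which rests on theorems of Hass--Scott and Nielsen and on the classification of class A tori \cite[Theorem 9.6]{MM24}. A study of de-Sitter rectangles then shows that the two structures differ by a twist, and a case analysis shows that this twist vanishes. We use none of these steps. From \cite{MM24}, our proof of Theorem \ref{thmB} takes only the local description of a singularity and the Gau{\ss}-Bonnet formula. Theorem \ref{thmA} also needs the existence theorem on which the definition of $\mathcal L^g$ rests.

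Our method is borrowed from hyperbolic geometry. Formula \eqref{eq-angle} is the Lorentzian counterpart of the classical relation $\sinh\frac l2\sinh\frac k2\sin\varphi=\cosh\frac\ell4$ for a hyperbolic one-holed torus of boundary length $\ell$, see for instance \cite[Proposition 3.1]{WZ22}. We locate the singularity at a fixed point of the commutator, as Goldman does for hyperbolic cone tori \cite[\S 3.4]{Gol03}. The idea of cutting along the lightlike leaf of the singularity comes from \cite[\S 9]{MM24} and \cite[Lemma 4.3]{MM26}. Lemma \ref{lem-cross} adapts the usual bigon argument. Lemma \ref{lem-simple} is the exchange argument of Morse and Hedlund \cite{Mor24,Hed32}, see \cite{Suh13} for its use on smooth Lorentzian tori.

\subsection{Organization of the paper}
Section \ref{sec-prelim} fixes the model and lists the standard facts we use. Section \ref{sec-geod} contains two lemmas on closed geodesics. Both theorems are proved in Section \ref{sec-rigid}.

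\section{Singular de-Sitter tori}\label{sec-prelim}

\subsection{De-Sitter space}
As in \cite[\S 2.3]{MM24}, we take
\[
 \dS=\{(x,y)\in\RP\times\RP \mid x\neq y\}
 \quad\text{with the metric}\quad \frac{4\,dx\,dy}{(x-y)^2}.
\]
It is oriented by $dx\wedge dy$, and the future timelike vectors are those with $\dot x<0<\dot y$. The group $G=\mathrm{PSL}_2(\R)$ acts diagonally by isometries, and simply transitively on future unit timelike vectors. We call $y$ the \emph{height}. Its level sets, oriented by increasing $x$, are the \emph{horizontal leaves}. They are lightlike and homeomorphic to $\R$, and they cross future timelike curves from left to right. Put
\[
 \pp=(1,-1),\qquad
 h^t=\begin{pmatrix}e^{-t/2}&0\\0&e^{t/2}\end{pmatrix},\qquad
 r^\varphi=\begin{pmatrix}\cosh\frac\varphi2&-\sinh\frac\varphi2\\[2pt]
 -\sinh\frac\varphi2&\cosh\frac\varphi2\end{pmatrix}.
\]
The curve $c(t)=h^t\pp=(e^{-t},-e^{-t})$ is a future timelike geodesic of unit speed. The element $r^\varphi$ fixes $\pp$ and sends $c'(0)=(-1,1)$ to $(-e^\varphi,e^{-\varphi})$. The Lorentzian \emph{angle} from the first of these vectors to the second is $\varphi$. It is positive exactly when they form a positive basis.

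We need three elementary facts. Let $\Delta=\{(x,y)\mid -1<y<x<1\}$.
\begin{itemize}
\item[(D1)] Timelike geodesics of $\dS$ are injective, and two distinct ones meet at most once. Indeed, in the hyperboloid model each is one branch of a hyperbola cut out by a vector plane, and any two of its points span that plane.
\item[(D2)] Along a future piecewise timelike curve starting at $\pp$, the coordinate $x$ strictly decreases and $y$ strictly increases. As $x\ne y$, the curve lies in $\Delta$ after its initial point. Each horizontal leaf meets $\Delta$ in a connected set.
\item[(D3)] A non-trivial element of $G$ fixes at most two points $z,w$ of $\RP$. It therefore fixes at most two points $(z,w)$, $(w,z)$ of $\dS$, and at most one point of $\Delta$.
\end{itemize}

\subsection{Tori with one singularity}
For $\theta>0$, remove from $\dS$ the open future sector between the rays $r^{-\theta/2}c(\R_+)$ and $r^{\theta/2}c(\R_+)$, and glue these rays by $r^\theta$. The result is the \emph{cone of angle $\theta$}. A \emph{de-Sitter torus with one singularity} is an oriented torus $T$ with a point $o$ and a $(G,\dS)$-structure on $T\setminus\{o\}$, such that a neighbourhood of $o$ is isomorphic to a neighbourhood of the apex of a cone. An \emph{isometry} between two such tori is a homeomorphism which matches the singular points, and is elsewhere given in charts by elements of $G$.

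The Gau{\ss}-Bonnet formula \cite[Proposition 3.28]{MM24} states that the area of a compact singular de-Sitter surface, with empty or timelike geodesic boundary, is the sum of the angles of its singularities. Thus \emph{the angle at $o$ is the area of $T$}. In particular, the negative angles allowed in \cite{MM24} do not occur here.

The next facts are read off from the cone (see also \cite[Lemmas 3.5 and 3.24]{MM24}).
\begin{itemize}
\item[(S1)] The holonomy of a small loop around $o$ is conjugate to $r^{\pm\theta}$.
\item[(S2)] The horizontal leaves extend across $o$ to an oriented topological foliation of $T$.
\item[(S3)] The leaf through $o$ cuts a small disc around $o$ into two closed half-discs. A developing map of either half-disc minus $o$ extends continuously to $o$.
\end{itemize}
For (S3), note that the lower half-disc is a subset of $\dS$, while the upper one consists of two sectors which fit together in $\dS$ after one of them is moved by $r^\theta$.

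Finally, we use two classical topological results. Every leaf of a topological foliation of the plane is a properly embedded line (Poincar\'e--Bendixson, see \cite[\S 2]{HR57}). A homeomorphism of $\Tor$ acting trivially on $\pi_1(\Tor)$ is isotopic to the identity \cite{Eps66}.

\section{Simple closed timelike geodesics}\label{sec-geod}

As in \cite{MM26}, a \emph{closed geodesic} is smooth and avoids the singularity. We parametrize timelike geodesics by arc length.

\subsection{Intersections of simple geodesics}

\begin{lemma}\label{lem-cross}
Let $\gamma,\eta$ be homotopically non-trivial simple closed timelike geodesics, with distinct images, in a de-Sitter torus with one singularity. Then all their crossings have the same sign.
\end{lemma}

\begin{proof}
Distinct geodesics meet transversally. Cutting along $\gamma$ gives an annulus, in which $\eta$ becomes a finite union of disjoint arcs if it meets $\gamma$. Suppose that both signs occur. Going around $\eta$, the sign changes from $+$ to $-$ and also from $-$ to $+$. Hence, for each of the two boundary circles, some arc has both ends on that circle, and bounds a disc together with a segment of it. These two discs are disjoint, because their boundaries are disjoint and each meets only its own circle. One of them therefore avoids the singularity. A developing map of that disc sends its two sides to transverse timelike geodesic segments with the same endpoints, contradicting (D1).
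\end{proof}

\subsection{Existence of simple representatives}
This paragraph serves only to pass from Theorem \ref{thmB} to Theorem \ref{thmA}.

\begin{theorem}[{\cite[Proposition A.8, Corollary A.11, Theorem A.17]{MM24}}]\label{thm-existence}
In a class A de-Sitter torus with one singularity, every future timelike class contains a future-directed closed timelike geodesic whose length is maximal among the closed causal curves of the class.
\end{theorem}

\begin{lemma}\label{lem-simple}
If the class is primitive, such a geodesic is simple.
\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic, $a$ its class and $l$ its length. In the universal cover $\R^2$, no future piecewise timelike loop meets a lift of $\gamma$, since inserting it would lengthen $\gamma$ within its class. In particular, the lifts of $\gamma$ are properly embedded lines.

Suppose that $\gamma$ is not simple. As $a$ is primitive, $\gamma$ is not a multiple of a closed geodesic, so it has two lifts $\gamma_1,\gamma_2$ crossing transversally. Parametrize them so that $\gamma_1(0)=\gamma_2(0)$. Since $\gamma_i(\tau+l)=\gamma_i(\tau)+a$, the line $\gamma_2$ crosses $\gamma_1$ in the same direction at times $0$ and $l$. It must cross back in between, so $\gamma_2(t)=\gamma_1(s)$ for some $0<t<l$ and some $s$. The absence of future loops forces $0<s<l$. The paths
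\[
 \gamma_1|_{[0,s]}\cdot\gamma_2|_{[t,l]}
 \qquad\text{and}\qquad
 \gamma_2|_{[0,t]}\cdot\gamma_1|_{[s,l]}
\]
project to closed causal curves of class $a$ and total length $2l$. Each has a corner, and cutting it strictly increases the length, by the local reverse triangle inequality. One of the resulting curves is longer than $\gamma$, a contradiction.
\end{proof}

\begin{remark}
Although we do not need it, the simple timelike geodesic of a primitive class is unique. Two distinct ones would be disjoint by Lemma \ref{lem-cross}, and would bound an annulus without singularity, of area zero by Gau{\ss}-Bonnet.

We claim nothing about non-simple geodesics, because timelike bigons do exist around the singularity. In the cone, the segments from $c(-\varepsilon)$ to $r^{\pm\theta/2}c(\varepsilon)$ have the same endpoints, contrary to an assertion in the proof of \cite[Lemma 3.6]{MM26}. This is why Lemma \ref{lem-cross} uses two discs.
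\end{remark}

\section{Rigidity of two timelike lengths}\label{sec-rigid}

\subsection{Proof of Theorem \ref{thmB}}
By Lemma \ref{lem-cross}, $\gamma$ and $\eta$ meet at a single point $p=\gamma(0)=\eta(0)$, and the angle $\varphi$ from $\gamma'(0)$ to $\eta'(0)$ is positive. Their lifts cut the universal cover of $T$ into quadrilaterals. Let $Q$ be one of them. It is a closed disc containing one singular point, still denoted by $o$, in its interior. With $L=l+k$, its boundary consists of two future piecewise geodesic paths
\[
 \lambda=\eta\cdot\gamma,\qquad \rho=\gamma\cdot\eta
 \qquad\text{(read from left to right),}
\]
both defined on $[0,L]$ and going from a vertex $p_-$ to the opposite vertex $p_+$. The disc $Q$ lies to the right of $\lambda$ and to the left of $\rho$ (Figure \ref{fig-Q}). The torus $T$ is the quotient of $Q$ by
\begin{equation}\label{eq-glue}
 \rho(\tau)\sim\lambda(k+\tau)\quad(0\le\tau\le l),\qquad
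 \lambda(\tau)\sim\rho(l+\tau)\quad(0\le\tau\le k).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[thick] (0,0)--(2,2)--(0,4)--(-2,2)--cycle;
\draw[dashed,->] (-1.6,2.4)--(1.6,1.6);
\fill (0,2) circle (1.8pt) node[above]{$o$};
\node[below] at (0,0) {$p_-$};
\node[above] at (0,4) {$p_+$};
\node[left] at (-1.6,2.5) {$\lambda(s)$};
\node[right] at (1.6,1.5) {$\rho(t)$};
\node at (-1.15,0.75) {$\eta$};
\node at (1.1,0.7) {$\gamma$};
\node at (-1.1,3.3) {$\gamma$};
\node at (1.15,3.25) {$\eta$};
\node at (0,1.05) {$Q^-$};
\node at (0,3.05) {$Q^+$};
\node at (0.95,2.0) {$\sigma$};
\end{tikzpicture}
\caption{The quadrilateral $Q$ and the chord $\sigma$ through the singularity (topological picture).}
\label{fig-Q}
\end{figure}

\medskip\noindent
\textbf{Step 1.} \emph{The angle.}
Let $\psi$ be the germ of chart at $p$ which sends $\gamma'(0)$ to $c'(0)$. Continued along $\gamma$, it sends $\gamma(\tau)$ to $c(\tau)$. Continued along $\eta$, it sends $\eta(\tau)$ to $r^\varphi c(\tau)$. Both geodesics close up smoothly, so $\psi$ comes back as $A\psi$ and $B\psi$ respectively, where
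\[
 A=h^l,\qquad
 B=r^\varphi h^kr^{-\varphi}
 =\cosh\tfrac k2\;\mathrm{Id}-\sinh\tfrac k2
 \begin{pmatrix}\cosh\varphi&\sinh\varphi\\-\sinh\varphi&-\cosh\varphi\end{pmatrix}.
\]
Along the boundary loop $\lambda\cdot\rho^{-1}$, it therefore comes back as $K\psi$, with $K=BAB^{-1}A^{-1}$. Writing $B=(b_{ij})$ and using $\det B=1$, we get
\[
 \tr K=2b_{11}b_{22}-(e^l+e^{-l})\,b_{12}b_{21}
 =2+4\sinh^2\tfrac l2\,\sinh^2\tfrac k2\,\sinh^2\varphi .
\]
This loop goes once around $o$, so (S1) gives $|\tr K|=2\cosh\frac\theta2=2+4\sinh^2\frac\theta4$. Formula \eqref{eq-angle} follows.

Call an object \emph{determined} if it depends only on $(\theta,l,k)$. We have shown that $\varphi$, $A$, $B$ and $K$ are determined. So are the paths $\hat\lambda,\hat\rho\colon[0,L]\to\dS$ obtained by developing $\lambda$ and $\rho$ from $\psi$, namely
\[
 \hat\lambda=(r^\varphi c)|_{[0,k]}\cdot(Bc)|_{[0,l]},\qquad
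 \hat\rho=c|_{[0,l]}\cdot(Ar^\varphi c)|_{[0,k]}.
\]

\medskip\noindent
\textbf{Step 2.} \emph{The position of the singularity.}
Call \emph{chord} a connected component of the intersection of $Q$ with a horizontal leaf of the universal cover. The corners of $Q$ at $p_\pm$ lie inside timelike cones, so $\{p_-\}$ and $\{p_+\}$ are chords. At every other point of $\lambda$ the leaf enters $Q$, and at every other point of $\rho$ it exits. No half-leaf stays in the compact set $Q$, since leaves are properly embedded. Hence
\begin{itemize}
\item[$(*)$] the chords partition $Q$, and each chord is a segment which starts on $\lambda$, ends on $\rho$, and has no other point on $\partial Q$.
\end{itemize}

Let $\sigma$ be the chord through $o$. It goes from $\lambda(s)$ to $\rho(t)$ for some $0<s,t<L$, and cuts $Q$ into two closed discs $Q^\pm\ni p_\pm$. Each $Q^\pm\setminus\{o\}$ is simply connected, so it has a developing map $D^\pm$, which extends continuously to $o$ by (S3). We normalize $D^-$ to have germ $\psi$ at $p_-$, and $D^+$ to have the same germ as $D^-$ at $\lambda(s)$. By the definition of $K$, the germs of $D^+$ along $\rho|_{[t,L]}$ are $K$ times those obtained by continuing $\psi$ along $\rho$. Thus
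\begin{equation}\label{eq-sides}
\begin{aligned}
 D^-\lambda&=\hat\lambda\ \text{ on }[0,s],&\qquad D^-\rho&=\hat\rho\ \text{ on }[0,t],\\
 D^+\lambda&=\hat\lambda\ \text{ on }[s,L],& D^+\rho&=K\hat\rho\ \text{ on }[t,L].
\end{aligned}
\end{equation}
Continuing the germs from each end of $\sigma$ towards $o$, we also get
\begin{equation}\label{eq-seam}
 D^+=D^-\ \text{ on }[\lambda(s),o]\subset\sigma,\qquad
 D^+=KD^-\ \text{ on }[o,\rho(t)]\subset\sigma.
\end{equation}
Both relations hold at $o$, so $K$ fixes the point $\oo=D^-(o)$.

The maps $D^\pm$ preserve the oriented horizontal foliations. Each of them is therefore strictly increasing from any chord of its domain into a horizontal leaf of $\dS$. In particular, $\oo$ lies on the horizontal segment from $\hat\lambda(s)$ to $\hat\rho(t)$, and $\oo\in\Delta$ by (D2). By (D3), $\oo$ is the only fixed point of $K$ in $\Delta$, so it is determined. Then $s$ and $t$ are determined too: by (D2), they are the only times at which $\hat\lambda$ and $\hat\rho$ have the height of $\oo$.

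\medskip\noindent
\textbf{Step 3.} \emph{The torus.}
By $(*)$, distinct chords start at distinct points of $\lambda$. By \eqref{eq-sides} and (D2), they are sent to distinct heights. As $D^\pm$ is injective on each chord, it is injective on the compact set $Q^\pm$, and is a homeomorphism onto its image $P^\pm\subset\dS$. Again by $(*)$ and \eqref{eq-sides},
\begin{align*}
 P^-&=\text{the union of the horizontal segments from $\hat\lambda([0,s])$ to $\hat\rho([0,t])$},\\
 P^+&=\text{the union of the horizontal segments from $\hat\lambda([s,L])$ to $K\hat\rho([t,L])$},
\end{align*}
where a segment may be a single point. Both polygons are therefore determined.

Now let $(T_i,\gamma_i,\eta_i)$, $i=1,2$, be two triples with the same $(\theta,l,k)$. The homeomorphisms $(D_2^\pm)^{-1}\circ D_1^\pm\colon Q_1^\pm\to Q_2^\pm$ send $\sigma_1$ to $\sigma_2$ and $o_1$ to $o_2$, and they agree on $\sigma_1$ by \eqref{eq-seam}. The resulting homeomorphism $Q_1\to Q_2$ sends $\lambda_1(\tau)$ to $\lambda_2(\tau)$ and $\rho_1(\tau)$ to $\rho_2(\tau)$, by \eqref{eq-sides}. It thus respects \eqref{eq-glue}, and descends to a homeomorphism
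\[
 f\colon(T_1,\gamma_1,\eta_1)\to(T_2,\gamma_2,\eta_2).
\]
The curves $\gamma_1,\eta_1,\sigma_1$ cut a small neighbourhood of any regular point into finitely many sectors. On each sector, $f$ is given in charts by an element of $G$. The elements of two adjacent sectors agree on a segment, so they are equal by (D3). Hence $f$ is an isometry. \qed

\subsection{Proof of Theorem \ref{thmA}}
Exchanging $a$ and $b$ if necessary, we assume that their algebraic intersection number is $+1$. Both classes are primitive. By Theorem \ref{thm-existence} and Lemma \ref{lem-simple}, they contain future-directed simple closed timelike geodesics $\gamma_i,\eta_i$ of $g_i$, of lengths $\mathcal L^{g_i}(a)$ and $\mathcal L^{g_i}(b)$. Theorem \ref{thmB} gives an isometry $f\colon(\Tor,g_1)\to(\Tor,g_2)$ sending $\gamma_1$ to $\gamma_2$ and $\eta_1$ to $\eta_2$. It fixes the basis $(a,b)$ of $\pi_1(\Tor)$, so there is an isotopy $(f_u)$ from the identity to $f$. If both singularities are placed at $0\in\Tor$, as in the deformation space of \cite{MM24,MM26}, then $f_u-f_u(0)$ is such an isotopy relative to $0$. \qed

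\begin{remark}\label{rem-time}
Suppose in Theorem \ref{thmA} that $a$ and $b$ are timelike for both structures, with arbitrary time-orientations. Let $E$ be the linear automorphism $a\mapsto\pm a$, $b\mapsto\pm b$ of $\Tor$, with a minus sign for each class whose two time-orientations differ. The cone has the reflection $(x,y)\mapsto(-y,-x)$, which preserves the time-orientation. Hence the time-oriented metric $E^*g_2$ is again a class A structure with one singularity and the same area, even if $E$ reverses the orientation. Theorem \ref{thmA} then shows that \emph{$g_1$ is isotopic to $E^*g_2$}.

The map $E$ cannot be omitted. Let $(a,b)$ be a future timelike basis for $g$, and take $E(a)=a$, $E(b)=-b$. Then $g$ and $E^*g$ give the same lengths to $a$ and $b$. They are not isotopic, since $a$ and $b$ have the same time-orientation for $g$ and opposite ones for $E^*g$.
\end{remark}

\end{document}
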